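\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\P{{\mathbf{P}}}
\def\NP{{\mathbf{NP}}}
\def\SSP{{\mathbf{SSP}}}
\def\KP{{\mathbf{KP}}}
\def\AGP{{\mathbf{AGWP}}}

\begin{document}

\title{Knapsack problems in products of groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel, Nikolaev and Ushakov proved that the knapsack problem in a free product is solvable in polynomial time if the factors have polynomially bounded knapsack solutions and polynomial time acyclic graph word problem. We give a short proof in which a single procedure does all the work: adding shortcuts to a graph gives the algorithm, and removing them again gives the bound on solutions. The proof also covers amalgamation over a finite subgroup. As a supplement, we give a direct proof that direct products can make the subset sum problem hard.
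\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{MNU}, Myasnikov, Nikolaev and Ushakov posed the knapsack and subset sum problems for arbitrary groups. Frenkel, Nikolaev and Ushakov~\cite{FNU} then studied how these problems behave in products. Their theorem on the knapsack problem in a free product has two ingredients. One is an algorithm that finds a path with trivial label in an acyclic graph. The other, which takes most of the effort, is a polynomial bound on the exponents in a solution. To obtain it they describe the normal forms of powers, shorten pairs of long cancelling powers by a periodicity argument, and then follow the remaining exponents syllable by syllable through the cancellation.

In this note we show that these three steps can be dropped, because the algorithm itself yields the bound. The algorithm adds polynomially many shortcuts to a graph. Each shortcut stands for a short path labeled in one factor, and no path can use it twice. Hence removing the shortcuts, last to first, lengthens a path only by a polynomial amount.

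\subsection{Preliminaries}\label{sec:prelim}

All groups are finitely generated, and their elements are given by words in a finite symmetric generating set. We write $|w|$ for the length of a word $w$ and call the element it represents its \emph{value}. A \emph{graph} is a finite directed graph with edges labeled by generators or by $1$, and with two marked vertices $\alpha,\omega$. Paths are directed and may repeat edges. The value of a path is that of its label. A path from $\alpha$ to $\omega$ with value $1$ is \emph{accepting}. We consider three problems for a group $G$.

\begin{description}
\item[Knapsack problem $\KP(G)$] Given words $f_1,\ldots,f_k,f$, decide whether
\begin{equation}\label{eq:kp}
f_1^{x_1}\cdots f_k^{x_k}=f
\end{equation}
holds in $G$ for some integers $x_1,\ldots,x_k\ge0$.
\item[Subset sum problem $\SSP(G)$] The same, with $x_1,\ldots,x_k\in\{0,1\}$.
\item[Acyclic graph word problem $\AGP(G)$] Given an acyclic graph, decide whether it has an accepting path.
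\end{description}

The \emph{size} of~\eqref{eq:kp} is $N=|f_1|+\cdots+|f_k|+|f|$. As in~\cite{FNU}, we call $G$ a \emph{polynomially bounded knapsack group} if, for some polynomial $q$, every solvable equation~\eqref{eq:kp} has a solution with all $x_i\le q(N)$. We always take $q$ with non-negative integer coefficients. A change of generators changes sizes by a bounded factor, so it affects neither this property nor the complexity statements below. A \emph{Cook reduction} is a polynomial time algorithm with oracle calls.

\subsection{Results and earlier work}\label{sub:results}

We prove the following.

\begin{theorem}\label{th:main}
Let $G,H$ be finitely generated groups with a common finite subgroup $C$, and let $K=G*_CH$.
\begin{enumerate}
\item $\AGP(K)$ is Cook reducible to $\AGP(G)$ and $\AGP(H)$.
\item If $G$ and $H$ are polynomially bounded knapsack groups, then so is $K$.
\item If, in addition, $\AGP(G),\AGP(H)\in\P$, then $\KP(K)\in\P$.
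\end{enumerate}
\end{theorem}

Part~(1) is \cite[Theorem~4.1]{FNU}. For $C=1$, part~(3) is \cite[Theorem~5.2]{FNU} and part~(2) is the proposition preceding it. Our proof uses no outside result except the normal form theorem for amalgamated products.

Saturating a graph with shortcuts is an idea of Benois~\cite{Benois}; for rational subsets of amalgams see~\cite{KSS}. Our algorithm for~(1) is essentially that of~\cite{FNU}, and the simplification lies in~(2) and~(3). The closest earlier argument is due to Lohrey and Zetzsche~\cite{LZ1}. They saturate graphs whose strongly connected components are cycles, by a nondeterministic procedure in two phases, to show that the property $\KP\in\NP$ passes to amalgams and HNN extensions over finite subgroups. We borrow this type of graph from them. The step that we have not seen elsewhere is to bound solutions by undoing the saturation. Analogues of~(2) under a stronger hypothesis, that solution sets are semilinear of polynomial magnitude, are proved in~\cite{LZ2,FLZ} by describing all solutions.

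Theorem~\ref{th:main} is proved in Sections~\ref{sec:free_prod} and~\ref{sec:knapsack}. Section~\ref{sec:direct_prod} is not needed for it. There we reprove the contrasting result of~\cite{FNU} on direct products.

\section{$\AGP$ in free products with finite amalgamation}\label{sec:free_prod}

Fix finite symmetric generating sets $\Sigma_G\subseteq G$ and $\Sigma_H\subseteq H$ containing $C$. In $K$ we have $\Sigma_G\cap\Sigma_H=C$, and we use the alphabet $\Sigma_G\cup\Sigma_H$. A word, or a path labeled by it, is \emph{pure} if it is a word over $\Sigma_G$ or a word over $\Sigma_H$.

A \emph{block} of a word is a maximal run of letters from $\Sigma_G$ or a maximal run of letters from $\Sigma_H$. Thus a letter adjacent to a block is not in $C$ and does not occur in the block. A \emph{pinch} is a block of length at least $2$ with value in $C$. It is \emph{inner} if it has adjacent letters on both sides. We call a nonempty word \emph{cyclically reduced} if none of its positive powers has an inner pinch.

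\begin{lemma}\label{le:pinch}
Every word of length at least $2$ with value $1$ has a pinch.
\end{lemma}
\begin{proof}
If the word is pure, it is itself a pinch. Otherwise cut it into pieces written alternately over $\Sigma_G$ and $\Sigma_H$, each containing a letter outside $C$. By the normal form theorem~\cite[Theorem~IV.2.6]{LS}, a nonempty product of elements taken alternately from $G\setminus C$ and $H\setminus C$ is nontrivial. So some piece has value in $C$. It has length at least $2$, since it contains a letter outside $C$. Extending it over the neighboring letters from $C$ gives a pinch.
\end{proof}

By a \emph{component} of a graph we mean a strongly connected component, with all edges between its vertices. Call a graph \emph{admissible} if
\begin{itemize}
\item[(A1)] each component that has an edge is a simple cycle (possibly a loop) with a cyclically reduced label;
\item[(A2)] $\alpha$ and $\omega$ lie on no cycle, and every edge that enters or leaves a cycle has its label in $C$.
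\end{itemize}
In particular, acyclic graphs are admissible.

Suppose that a pure path with value $c\in C$ leads from $v$ to $v'$, that $v$ and $v'$ lie in \emph{different} components, and that there is no edge $v\overset{c}{\to}v'$. Then we may add this edge. We call it a \emph{shortcut}, and any such path a \emph{witness} for it. Adding a shortcut does not change the components, preserves admissibility, and does not affect whether an accepting path exists. If the graph has $n$ vertices, then after at most $|C|n^2$ additions no more are possible. We then call the graph \emph{saturated}.

\begin{lemma}\label{le:saturated}
If a saturated admissible graph has an accepting path, then it has one of length at most $1$.
\end{lemma}
\begin{proof}
Suppose that a shortest accepting path $P$ has length at least $2$. By Lemma~\ref{le:pinch} its label has a pinch; let $Q$ be the corresponding subpath. The ends of $Q$ lie in the same component, since otherwise saturation would let us replace $Q$ by one edge. So $Q$ runs along a cycle. As $\alpha$ and $\omega$ are not on this cycle, $P$ has an edge just before $Q$ and an edge just after $Q$. Their labels are not in $C$, so by~(A2) both edges belong to the cycle. Thus a power of the label of the cycle has an inner pinch, contrary to~(A1).
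\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Saturate the given acyclic graph, which stays acyclic, and look for an accepting path of length at most $1$. This is correct by Lemma~\ref{le:saturated}. To test whether $v\overset{c}{\to}v'$ has a witness over $\Sigma_G$, keep only the edges labeled in $\Sigma_G$, attach an edge labeled $c^{-1}$ from $v'$ to a new vertex $v''$, and call $\AGP(G)$ with marked vertices $v,v''$. Do likewise for $H$. So at most $2|C|n^2$ calls find the next shortcut or show that there is none.
\end{proof}

\section{Knapsack problem in free products with finite amalgamation}\label{sec:knapsack}

The first lemma is ordinary cyclic reduction. It will turn~\eqref{eq:kp} into an admissible graph.

\begin{lemma}\label{le:cyclic}
Every nonempty word $f$ is equal in $K$ to a word $utu^{-1}$, where $t$ is cyclically reduced, $|t|\le|f|$ and $|u|\le|f|^2$.
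\end{lemma}
\begin{proof}
An inner pinch in a power of $f$ omits a letter of $f$, so it is shorter than $f$ and is a prefix of a cyclic permutation of $f$. Pass to that permutation and replace the pinch by one letter from $C$. This shortens $f$ and conjugates it by a word of length less than $|f|$. The process stops after fewer than $|f|$ steps.
\end{proof}

From now on $G$ and $H$ are polynomially bounded knapsack groups, with a common polynomial $q$. Put $L(n)=n+n\,q(2n^2)$.

\begin{lemma}\label{le:witness}
Every shortcut that can be added to an admissible graph with $n$ vertices has a witness of length at most $L(n)$.
\end{lemma}
\begin{proof}
Take any witness, say over $\Sigma_G$ and with value $c$. A path that leaves a cycle never returns to it. So the witness is a path without repeated vertices into which full turns around $r$ distinct cycles have been inserted, at one vertex of each. Its label is
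\[
w_0s_1^{y_1}w_1\cdots s_r^{y_r}w_r,\qquad y_j\ge1,\quad \sum|w_j|<n,\quad r\le\sum|s_j|\le n,
\]
where all $w_j$ and $s_j$ are words over $\Sigma_G$. Put $p_j=w_0\cdots w_{j-1}$. The label has value $c$ exactly when
\[
(p_1s_1p_1^{-1})^{y_1}\cdots(p_rs_rp_r^{-1})^{y_r}=c\,p_{r+1}^{-1}.
\]
This is a solvable knapsack equation in $G$ of size at most $2r(n-1)+2n\le2n^2$. So we can change the numbers of turns to satisfy $0\le y_j\le q(2n^2)$ and still have a witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Let~\eqref{eq:kp} be a solvable equation in $K$ of size $N\ge1$. Discard the empty words among the $f_i$, and write $f_i=u_it_iu_i^{-1}$ as in Lemma~\ref{le:cyclic}. Draw a simple path from $\alpha$ to $\omega$ labeled
\[
(u_1\,1\,1\,u_1^{-1})\cdots(u_k\,1\,1\,u_k^{-1})\,f^{-1},
\]
and attach a cycle labeled $t_i$ at the vertex between the $i$th pair of displayed letters~$1$. The resulting graph $\Gamma_0$ is admissible and has $n\le 2N^2+N+k+1\le5N^2$ vertices. The path from $\alpha$ to $\omega$ that makes $x_i$ turns around the $i$th cycle is accepting exactly when $(x_1,\ldots,x_k)$ solves~\eqref{eq:kp}.

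Add shortcuts one at a time to get $\Gamma_0\subset\Gamma_1\subset\cdots\subset\Gamma_m$, with $\Gamma_m$ saturated and $m\le|C|n^2$. By Lemma~\ref{le:saturated}, $\Gamma_m$ has an accepting path of length at most~$1$.

Now go backwards. An accepting path in $\Gamma_j$ uses the $j$th shortcut \emph{at most once}, because the ends of that edge lie in different components. If it does use it, substitute the witness in $\Gamma_{j-1}$ given by Lemma~\ref{le:witness}. Either way we get an accepting path in $\Gamma_{j-1}$ that is longer by at most $L(n)$. Hence $\Gamma_0$ has an accepting path of length at most $1+mL(n)$, and~\eqref{eq:kp} has a solution with
\[
x_i\le B(N):=1+25|C|N^4L(5N^2)\qquad\text{for all }i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
Given~\eqref{eq:kp}, again with all $f_i$ nonempty, let $D_i$ be a pair of parallel paths labeled $f_i$ and $1$. Join in series $B(N)$ copies of $D_1$, then $B(N)$ copies of $D_2$, and so on, and finish with a path labeled $f^{-1}$. This acyclic graph has an accepting path if and only if~\eqref{eq:kp} has a solution with all $x_i\le B(N)$, which by~(2) happens if and only if~\eqref{eq:kp} is solvable. By~(1), this can be decided in polynomial time.
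\end{proof}

\section{$\SSP$ in direct products}\label{sec:direct_prod}

Let $F_2$ be the free group on $x,y$. We have $\AGP(\mathbb Z)\in\P$, since one can list, in topological order, the values of the paths from $\alpha$ to each vertex. Theorem~\ref{th:main}(1), applied to the last graph above with one copy of each $D_i$, gives $\SSP(F_2)\in\P$. The next statement therefore shows that polynomial time $\SSP$ does not pass to direct products, unless $\P=\NP$.

\begin{proposition}\label{pr:direct}
$\SSP(F_2\times F_2)$ is $\NP$-complete.
\end{proposition}

For $F_2\times F_2\times\mathbb Z$ this was deduced in~\cite{FNU} from the hardness of bounded submonoid membership~\cite{MNU}, and the factor $\mathbb Z$ was removed in~\cite{LZ1}. The proof below combines the cancelling markers of~\cite[Section~2]{FNU} with the classical simulation of a tape by two stacks. It starts from the \emph{bounded tiling problem}, which is $\NP$-complete~\cite{SvEB}. The input is a finite set of unit square tiles with colored sides, and an $n\times n$ board with a color on each boundary edge. The question is whether translated copies of the tiles can fill the board so that colors match along all edges.

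\begin{proof}
Membership in $\NP$ is clear. Given a tiling instance, order the cells row by row from the bottom, going right in odd rows and left in even rows. Let $F$ be the free group on a symbol $z$ and the symbols $[e,\gamma]$, where $e$ is an interior edge of the board and $\gamma$ is a color.

A \emph{placement} is a tile put in a cell in agreement with the boundary colors. Mark each of its sides by $[e,\gamma]$ if it lies on the interior edge $e$ and has color $\gamma$, by $z$ if it is the left side of the first cell, and by $1$ otherwise. Let $s,t$ be the bottom and top marks, and let $a,b$ be the rear and front marks in the direction of the row. Assign to the placement the following element of $F\times F$:
\[
(a^{-1}tb,\ s^{-1})\ \text{ in an odd row},\qquad (s^{-1},\ a^{-1}tb)\ \text{ in an even row}.
\]
List these elements in the order of their cells, and take $(z^{-1},1)$ as the target.

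Given a tiling, select its placements. Let $T_j$ be the product of the top marks along row $j$, so that $T_n=1$. The rows contribute $(z^{-1}T_1,1)$, $(T_1^{-1},T_2)$, $(T_3,T_2^{-1})$, and so on, and their product is the target.

Conversely, suppose that some selection has the target as its product, and consider exponent sums over both coordinates together. The sum for $z$ shows that exactly one placement is selected in the first cell. The sum for $[e,\gamma]$ shows that the two cells adjacent to $e$ have equally many selected placements with color $\gamma$ on $e$. So if a cell has exactly one selected placement, then so does each neighbor, and their colors match. Hence the selection is a tiling.

Finally, sending the $i$th generator to $x^iyx^{-i}$ embeds $F$ in $F_2$, and the resulting instance of $\SSP(F_2\times F_2)$ is computed in polynomial time.
\end{proof}

\begin{thebibliography}{9}

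\bibitem{Benois}
M.~Benois.
\newblock Parties rationnelles du groupe libre.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A}, 269:1188--1190, 1969.

\bibitem{FLZ}
M.~Figelius, M.~Lohrey, and G.~Zetzsche.
\newblock Closure properties of knapsack semilinear groups.
\newblock {\em J. Algebra}, 589:437--482, 2022. arXiv:1911.12857.

\bibitem{FNU}
E.~Frenkel, A.~Nikolaev, and A.~Ushakov.
\newblock Knapsack problems in products of groups.
\newblock {\em J. Symbolic Comput.}, 74:96--108, 2016. Numbering follows arXiv:1408.6509.

\bibitem{KSS}
M.~Kambites, P.~V. Silva, and B.~Steinberg.
\newblock On the rational subset problem for groups.
\newblock {\em J. Algebra}, 309(2):622--639, 2007.

\bibitem{LZ1}
M.~Lohrey and G.~Zetzsche.
\newblock Knapsack in graph groups, HNN-extensions and amalgamated products.
\newblock In {\em Proceedings of STACS 2016}. arXiv:1509.05957.

\bibitem{LZ2}
M.~Lohrey and G.~Zetzsche.
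\newblock The complexity of knapsack in graph groups.
\newblock In {\em Proceedings of STACS 2017}. arXiv:1610.00373.

\bibitem{LS}
R.~Lyndon and P.~Schupp.
\newblock {\em Combinatorial Group Theory}.
\newblock Classics in Mathematics. Springer, 2001.

\bibitem{MNU}
A.~Myasnikov, A.~Nikolaev, and A.~Ushakov.
\newblock Knapsack problems in groups.
\newblock {\em Math. Comp.}, 84(292):987--1016, 2015.

\bibitem{SvEB}
M.~W.~P. Savelsbergh and P.~van Emde Boas.
\newblock Bounded tiling, an alternative to satisfiability?
\newblock In {\em Proceedings of the Second Frege Conference}, pages 354--363. Akademie-Verlag, 1984.

\end{thebibliography}

\end{document}
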